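\documentclass[pra,onecolumn,amsmath,amssymb,nofootinbib]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{pf}{\par\noindent{\it Proof.} }{\hfill$\square$\par\medskip}
\newcommand{\eps}{\epsilon}
\newcommand{\sH}{{\sf H}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cS}{{\cal S}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bx}{{\bf x}}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\no}[1]{\,{:}#1{:}\,}

\begin{document}

\title{Logarithmic trap-size scaling of bosonic particles in two dimensions at finite temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the trap-size scaling functions of the particle density and of the density-density correlator at both Mott transitions of the two-dimensional hard-core Bose-Hubbard model, in a harmonic trap of size $l$ with $Tl$ fixed. At the vacuum transition they are those of an ideal Bose gas. At the $n=1$ transition we prove that both observables carry an extra factor $\ln l$, with scaling functions given by the Gross-Pitaevskii and Bogoliubov equations in an inverted parabola. The pure power laws inferred from simulations therefore fail asymptotically at this transition, and the two transitions do not share the same correlator.
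\end{abstract}

\maketitle

\section{Introduction}

Cold atoms in optical lattices undergo Mott transitions inside a confining potential, which rounds off the critical singularities~\cite{BDZ}. A standard description is the Bose-Hubbard (BH) model~\cite{FWGF}. In the hard-core limit $n_i\in\{0,1\}$, with a harmonic trap of size $l$, its Hamiltonian is
\begin{equation}
H=-\frac12\sum_{\langle ij\rangle}(b_i^\dagger b_j+b_j^\dagger b_i)+\sum_i\Big(\mu+\frac{r_i^2}{l^2}\Big)n_i .
\end{equation}
We take a square lattice of any finite side $L\ge l$, centered on the trap, with open boundaries. The homogeneous model has a vacuum transition at $\mu_c=2$ and an $n=1$ Mott transition at $\mu_c=-2$. The observables are the particle density $\rho(r_i)=\av{n_i}$ and the correlator $G(r_i,r_j)=\av{n_in_j}-\av{n_i}\av{n_j}$ in the grand-canonical state at temperature $T$.

The trap-size scaling (TSS) theory~\cite{CV} describes the limit $l\to\infty$ at fixed
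\begin{equation}
R=r/\sqrt l,\qquad \tau=Tl,\qquad \zeta=(\mu-\mu_c)l .
\end{equation}
In one dimension the scaling functions follow from free fermions~\cite{CV1d,CTV}. The two-dimensional model was simulated by Ceccarelli and Torrero~\cite{CT}. At $\mu=-2$ they found agreement with
\begin{equation}\label{ansatz}
\rho(r)-\rho_{\rm LDA}(r/l)\approx l^{-1}{\cal D}(\tau,R),\qquad G(r,r')\approx l^{-2}{\cal G}(\tau,R,R'),
\end{equation}
where LDA denotes the zero-temperature local density approximation. Their data also suggested that ${\cal G}$ is the same at $\mu=2$ and $\mu=-2$. Here we compute the limits exactly, and find that these three statements must be modified.

Set $V(R)=-\zeta-|R|^2$, and let $q$ be the unique positive solution on the plane of the Gross-Pitaevskii (GP) equation
\begin{equation}\label{GP}
-\tfrac12\Delta q+Vq+q^3=0 .
\end{equation}
Define $h_-=-\frac12\Delta+V+q^2$ and $h_+=h_-+2q^2$. We will show that $E^2=h_+h_-$ is nonnegative and essentially self-adjoint on $C_c^\infty$ for the scalar product $(f,f')_+=2(f,h_+^{-1}f')$, where $(\cdot,\cdot)$ is the $L^2$ product. Let
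\begin{equation}\label{S}
\cS_\tau(\phi)=\Big(q\phi,\ \frac E2\coth\frac{E}{2\tau}\ q\phi\Big)_+ .
\end{equation}

\begin{theorem}\label{main}
Let $\mu=-2+\zeta/l$ and $T=\tau/l$, with $\zeta\in\mathbb R$ and $\tau>0$ fixed. For every real $\phi\in C_c^\infty(\mathbb R^2)$ and every $\alpha>0$, as $l\to\infty$ and uniformly in $L\ge l$,
\begin{align}
\sum_i\phi(R_i)\,[1-\rho(r_i)]&=\frac{\ln l}{4\pi}\int\phi\,q^2+O(\ln^\alpha l),\label{T1}\\
\sum_{i,j}\phi(R_i)\phi(R_j)\,G(r_i,r_j)&=\frac{\ln l}{4\pi}\,\big[\cS_\tau(\phi)+o(1)\big].\label{T2}
\end{align}
The kernel of the quadratic form $\cS_\tau$ does not vanish identically on $R\ne R'$.
\end{theorem}

Thus the hole density scales as $l^{-1}\ln l$ and the correlator as $l^{-2}\ln l$. We also show that subtracting the LDA does not remove the logarithm, and that no such factor occurs at $\mu=2$.

Logarithms are expected at the upper critical dimension $d=2$~\cite{FH,FWGF,CV}. They appear in the dilute equation of state~\cite{Schick,LY}, and Eq.~(\ref{S}) is what Bogoliubov theory~\cite{DGPS} predicts for a condensate $q$. In the continuum, GP theory has been proved for dilute trapped ground states in two dimensions~\cite{LSY}, and the Bogoliubov spectrum on the two-dimensional torus~\cite{CCS}. Results at positive temperature include condensation~\cite{DSY} and second-order density matrices~\cite{BLN} in the three-dimensional GP regime, counting statistics of weakly interacting gases~\cite{DNR}, and condensation of dilute hard spheres~\cite{OAI}. These works concern gases that are dilute or weakly coupled throughout. Here the cloud is dense and contains of order $l^2$ particles, while the scaling region holds only of order $\ln l$ holes. The proof must therefore be local.

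Section~\ref{sec:est} contains the local estimates, and Sec.~\ref{sec:cl} reduces the problem to a random classical field. The vacuum transition is treated in Sec.~\ref{sec:vac}. Sections~\ref{sec:den} and \ref{sec:cor} prove Theorem~\ref{main}, and Sec.~\ref{sec:con} presents the conclusions.

\section{Local estimates in the Gibbs state}\label{sec:est}

\subsection{Notation}

Except in Sec.~\ref{sec:vac}, we exchange particles and holes, so that $b$ and $n$ refer to holes. Put
\[
\xi=\sqrt l,\qquad \eps=4\pi/\ln l,\qquad \beta=1/\tau .
\]
Sites are labeled by $x=r/\xi$. For lattice functions, $\int$ means $\xi^{-2}\sum_x$, the symbols $\nabla,\Delta$ are finite differences of step $1/\xi$, and $\delta_0$ is the lattice delta function. Let $\psi(x)=\xi\sqrt\eps\,b_x$, $\varrho=\psi^\dagger\psi$, $\psi(f)=\int f\psi$, and $\varrho(f)=\int f\varrho=\eps\sum_xf(x)n_x$. We study the Gibbs state at inverse temperature $\beta$ of
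\[
\sH=\eps^{-1}\int\psi^\dagger h\psi,\qquad h=-\tfrac12\Delta+V+W,
\]
which equals $lH$ up to a constant when $W=0$. With $\Sigma(x)=\sum_{y\sim x}\psi(y)$, the exact commutators are
\begin{gather}
[\psi(x),\psi^\dagger(y)]=\eps\,\delta_0(x-y)(1-2n_x),\label{ccr}\\
[\sH,\psi]=-h\psi-\eps^{-1}\varrho\,\Sigma,\qquad
[\sH,\varrho]=\tfrac12\big(\psi^\dagger\Delta\psi-(\Delta\psi^\dagger)\psi\big).\label{eom}
\end{gather}

We write $A\prec B$ if $|A|\le C_\alpha\eps^{-\alpha}B$ for every $\alpha>0$. A quantity is \emph{negligible} if it is $O(\eps^m)$ for all $m$; negative powers of $l$ are negligible. A smooth $l$-dependent function is \emph{admissible} if it is supported in a centered disc of radius $\prec1$, and it and each of its derivatives are $\prec1$. The perturbation $W$ is real and admissible. All fields are evaluated in discs of radius $\prec1$. The estimates hold along arbitrary sequences of such data and of $L$, and hence uniformly.

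We regard $\Omega=e^{-\beta\sH/2}/\sqrt Z$ as a unit vector for the Hilbert-Schmidt norm. Let $\cL=[\sH,\cdot\,]$, and let $\sigma_A$ be its spectral measure in $A\Omega$. The Duhamel product~\cite{DLS} and the double commutator are
\[
(A,A)_{\rm D}=\int\frac{1-e^{-\beta\omega}}{\beta\omega}\,d\sigma_A,\qquad
\cC(A)=\av{[A^\dagger,[\sH,A]]}=\int\omega(1-e^{-\beta\omega})\,d\sigma_A\ge0 .
\]
Since $e^{-\beta\cL/2}A\Omega=\Omega A$, convexity and comparison of the integrands give
\begin{gather}
\|e^{-s\cL}A\Omega\|\le\max(\|A\Omega\|,\|A^\dagger\Omega\|)\qquad(0\le s\le\beta/2),\label{k1}\\
\Tr\Omega A^\dagger\Omega A\le(A,A)_{\rm D},\qquad \|[A,\Omega]\|^2\le\beta\cC(A),\qquad \beta(\cL A,\cL A)_{\rm D}=\cC(A),\label{k2}\\
|\av{A^\dagger\cL A}|\le\cC(A)+\tau|\av{[A^\dagger,A]}|,\label{k3}\\
0\le\av{A^2}-(A,A)_{\rm D}\le\beta\cC(A)\qquad(A=A^\dagger).\label{k4}
\end{gather}

The matrix $e^{-s\sH}$ has nonnegative entries in the occupation basis. Hence $Z$ defines a probability measure on $\beta$-periodic trajectories of configurations. If $A$ is real and diagonal, its time average $\overline A$ satisfies
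\begin{equation}\label{path}
\EE\,e^{-\beta\overline A}=Z^{-1}\Tr e^{-\beta(\sH+A)},\qquad \EE\,\overline A^{\,2}=\EE\,A\overline A=(A,A)_{\rm D}.
\end{equation}
Let $J(f)=\int f\,{\rm Im}\,\psi^\dagger\nabla\psi$ be a component of the current. If $\chi\ge0$ equals 1 near the support of $f$, then
\begin{equation}\label{sumrule}
\cC(\varrho(f))\le C\eps\|\nabla f\|_\infty^2\av{\varrho(\chi)},\qquad
\beta(J(f),J(f))_{\rm D}\le C\eps\|f\|_\infty^2\av{\varrho(\chi)}.
\end{equation}
The first bound is the $f$-sum rule. For the second, multiply the hopping amplitudes in one direction by $e^{\pm isf/\xi}$, with $f$ real. Trajectories only acquire phases, so $Z(s)\le Z(0)$~\cite{Simon}. The bound is the resulting inequality $Z''(0)\le0$.

\subsection{Density bounds}

For $\bx=(x_1,\dots,x_k)$ write $\psi_\bx=\psi(x_1)\cdots\psi(x_k)$, and similarly $b_\bx$.

\begin{lemma}\label{L1}
For each fixed $k$, $\|\psi_\bx\Omega\|\prec1$ and $\int\|\nabla_\bx\psi_\bx\Omega\|^2\prec1$.
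\end{lemma}

\begin{pf}
In this proof we use the original lattice units for lengths and energies, and denote the potential by $v=(V+W)/l$. Fix a small $\alpha>0$, and let $\ell\asymp\eps^\alpha\xi$ be a power of 2. Tile the lattice by squares $Q_z$, $z\in\mathbb Z^2$, of side $\ell$, where $Q_0$ is any tile in the disc considered. For large $l$ we have $4\ell^2T\le1$, and $\ell^2|v|\le1+\vartheta|z|^2$ on $Q_z$, with $\vartheta=C\eps^{4\alpha}$. Let $N_z$ count the holes in $Q_z$, and set $\nu_z=\av{(N_z+1)^{k+1}}^{1/(k+1)}$.

\emph{Step 1: a pointwise bound.} For $0\le s\le1/(2T)$ the matrix $\Phi(\bx,s)=e^{-s\cL}b_\bx\Omega$ has nonnegative entries. The interaction term in Eq.~(\ref{eom}) has a definite sign, so $\partial_s\Phi\ge\sum_ih_{x_i}\Phi$ entrywise. Apply the Feynman-Kac formula for $k$ independent walks over a time $t=\ell^2$, stopping when a walk has moved a distance $\ell\ln\xi$. We use the standard bound
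\[
\PP\big(\max_{s\le t}|S_s|\ge d,\ S_t=y\big)\le Ct^{-1}e^{-cd^2/t}\qquad(d\le t)
\]
for a simple random walk $S_s$. It absorbs the growth of $v$, because $\vartheta\to0$.

Suppose $x_i\in Q_{z_i}$ with $|z_i|^2\le C\ln\xi$. Since $\|\Phi\|\le1$ by Eq.~(\ref{k1}), stopped paths contribute at most $e^{-c\ln^2\xi}$. For the remaining paths, the kernel of the $i$th walk is at most $C\ell^{-2}e^{C\vartheta|z_i|^2-c|j|^2}$ on $Q_{z_i+j}$. The operator $B_z=\sum_{x\in Q_z}b_x$ obeys $B_z^\dagger B_z,\,B_zB_z^\dagger\le\ell^2(N_z+1)$. Equation~(\ref{k1}) and H\"older's inequality therefore give, for $s=0$ and $s=\ell^2$,
\begin{equation}\label{FK}
\|\Phi(\bx,s)\|\le C\prod_{i=1}^k\Big[\ell^{-1}e^{C\vartheta|z_i|^2}\sum_je^{-c|j|^2}\nu_{z_i+j}^{1/2}\Big].
\end{equation}

\emph{Step 2: kinetic energy.} As $n_{x_i}b_\bx=0$, the interaction drops out of $\av{b_\bx^\dagger\cL b_\bx}$. Using $-\omega\le\ell^{-2}e^{-2\ell^2\omega}$ we obtain a thermal version of the inequality of Ref.~\cite{HO}:
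\begin{equation}\label{kin}
\frac14\sum_{\bx'\sim\bx}\|(b_{\bx'}-b_\bx)\Omega\|^2\le\Big(\frac14\Delta_\bx+\sum_i|v(x_i)|\Big)\|b_\bx\Omega\|^2+\ell^{-2}\|\Phi(\bx,\ell^2)\|^2 .
\end{equation}
On the other hand,
\begin{equation}\label{excl}
{\cal K}_z\equiv\sum_{\langle xy\rangle\subset Q_z}(b_x-b_y)^\dagger(b_x-b_y)\ge\frac{c\,N_z(N_z-1)}{\ell^2\ln\ell}.
\end{equation}
To see this, fix $N_z=n\ge2$ and divide $Q_z$ into between $n/8$ and $n/2$ equal squares, of side $\ell'$. At least $n/2$ holes share their square with another hole. Effective resistances in a square are $O(\ln\ell')$, so a function vanishing at one of its sites obeys $\sum|f|^2\le C\ell'^2\ln\ell'\sum|\nabla f|^2$. Applying this to the coordinate of each hole, with the others fixed, gives Eq.~(\ref{excl}).

\emph{Step 3: closing the estimate.} Let $S=\max_ze^{-a|z|^2}\nu_z$, with $a>0$ small depending on $k$. Since $1\le\nu_z\le\ell^2+1$, the maximum is attained at some $z$ with $|z|^2\le C\ln\xi$. For $z_i$ equal or adjacent to $z$, the sum over $j$ in Eq.~(\ref{FK}) is at most $CS^{1/2}e^{(a/2+Ca^2)|z|^2}$. Sum Eq.~(\ref{kin}) against a smooth cutoff of scale $\ell$ equal to 1 on $Q_z^k$. The right side is at most $C\ell^{-2}S^ke^{a(k+1)|z|^2}$, and the left side is at least $c\av{{\cal K}_z\prod_{i=1}^{k-1}(N_z-i)}$. Hence
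\[
S^{k+1}e^{a(k+1)|z|^2}=\nu_z^{k+1}\le C(\ln\ell)\,S^ke^{a(k+1)|z|^2},
\]
so $S\le C/\eps$. As $Q_0$ was arbitrary, Eq.~(\ref{FK}) gives $\|\Phi\|^2\le C(\eps\ell^2)^{-k}$ throughout the disc. Summing Eq.~(\ref{kin}) against a cutoff then bounds the gradient. Both claims follow by rescaling, since $\alpha$ is arbitrary.
\end{pf}

\subsection{The dressed field}

We remove the contact term in Eq.~(\ref{eom}) by adding a cubic term to $\psi$, an idea used by Brooks in the continuum~\cite{Brooks}. Let $\delta=\eps^N$, with $N$ any sufficiently large fixed number. The lattice Green function, $-\Delta\Gamma=\delta_0$, can be normalized so that~\cite{LL}
\[
\Gamma(x)=\frac1{2\pi}\ln\frac\delta{|x|}+O\big((\xi|x|)^{-2}\big),\qquad \Gamma(0)=\frac{\ln(\delta\xi)}{2\pi}+O(1).
\]
Let $w$ be $\Gamma$ times a fixed smooth radial cutoff function of $x/\delta$, equal to 1 near the origin. Up to a negligible function,
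\[
\Delta w=-\delta_0+\kappa,\qquad \kappa(x)=\delta^{-2}\kappa_1(x/\delta),\qquad \kappa_1\in C_c^\infty,\qquad \int\kappa_1=1 .
\]
Moreover $\int|w|+\int w^2\le C\delta^2$ and $\int|\nabla w|\le C\delta$. The number $g=1/[\eps w(0)]$ satisfies $g-1\prec\eps$; this is the origin of the factor $\ln l/4\pi$. Define
\[
D(f)=g\iint f(x)w(x-y)\varrho(x)\psi(y),\qquad \tilde\psi(f)=\psi(f)-D(f),\qquad
\cN(f)=\int f\,\big(h\psi+g\varrho\;\kappa*\psi\big).
\]

\begin{lemma}\label{L2}
Let $f,f'$ have $C^2$ norm at most 1 and support in a disc of radius $\prec1$. Then
\begin{equation}\label{Dn}
\|D(f)\Omega\|+\|D(f)^\dagger\Omega\|\prec\eps\delta,\qquad \|\cN(f)\Omega\|\prec1,\qquad \|\cN(f)^\dagger\Omega\|\prec\eps/\delta .
\end{equation}
Let $\Xi'$ be $\Omega$ or $\tilde\psi(f')\Omega$. Let $\Xi$ be $\tilde\psi(f')^\dagger\Omega$, or $\Omega B$ with $B$ a contraction. With an absolute constant $C$,
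\begin{equation}\label{eff}
\av{\Xi',\,[\cL\tilde\psi(f)+\cN(f)]\,\Xi}\prec\delta\eps^{-C}.
\end{equation}
Finally, for real $f$,
\begin{equation}\label{dc}
\cC(\tilde\psi(f))-\eps\int f\,\big(h+2\av\varrho\big)f\prec\eps^2 .
\end{equation}
\end{lemma}

\begin{pf}
Bound the squared norms in Eq.~(\ref{Dn}) by Lemma~\ref{L1}, using the entrywise inequality $\psi(x)\psi^\dagger(y)\le\psi^\dagger(y)\psi(x)+\eps\delta_0(x-y)$ to normal order. Terms with at most one contraction are $\prec\delta^4$ for $D$ and $\prec1$ for $\cN$. Two contractions occur only for the adjoints, and give $\eps^2\int w^2$ and $\eps^2\int\kappa^2$.

Put $k(x,y)=gf(x)w(x-y)$. Equation~(\ref{eom}) and summation by parts give the identity
\begin{align*}
\cL D(f)={}&\iint\big(\tfrac12\Delta_xk-h_yk\big)\varrho(x)\psi(y)
+\frac12\sum_e\iint(\nabla_ek)\,\nabla_e\psi^\dagger(x)\,\psi(x)\psi(y)\\
&-\int k(x,x)\varrho(x)\Sigma(x)-\eps^{-1}\iint k\no{\varrho(x)\varrho(y)}\Sigma(y),
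\end{align*}
where $e$ runs over the four lattice directions and $\nabla_e$ acts on $x$. Since $k(x,x)=f(x)/\eps$, the third term equals the contact term of $\cL\psi(f)$, and cancels in $\cL\tilde\psi(f)$. In the first term, the part $gf\Delta w$ gives $g\int f\varrho\,\kappa*\psi$, because $\varrho(x)\psi(x)=0$.

Every other term has a kernel of $L^1$ norm $\prec\delta$. Equation~(\ref{eff}) thus follows if $\|\psi_\bx\Xi\|$ and $\|\psi_\bx\Xi'\|$, with up to three fields, and $\int\|\nabla\psi\,\Xi'\|^2$ are bounded by fixed powers of $1/\eps$. The first two bounds follow by normal ordering, as $|k|\le1/\eps$. The third follows from Lemma~\ref{L1} and the identity $[\psi(x),D(f)]=\eps\psi(x)\int k(x,y)\psi(y)\,dy$.

By Eqs.~(\ref{eff}) and (\ref{Dn}), $\cC(\tilde\psi(f))-\av{[\cN(f),\psi(f)^\dagger]}\prec\eps^2$. The last expectation equals
\[
\eps\int\big[f\,hf+gf^2\av{\psi^\dagger\,\kappa*\psi}+gf(\kappa*f)\av\varrho\big],
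\]
apart from the terms containing $n_x=\varrho(x)/(\eps l)$ in Eq.~(\ref{ccr}), which are negligible. The gradient bound allows us to remove the convolutions, giving Eq.~(\ref{dc}).
\end{pf}

\subsection{Short-wavelength modes}

Divide the disc into cells of side $\sqrt\eps$. By Lemma~\ref{L1}, every moment of the number of holes in a cell is $\prec1$, in $\Omega$ and in each $\psi_\bx\Omega$. Let $\Pi$ project on configurations with at most $\eps^{-\alpha'}$ holes per cell. For any $\alpha'>0$, Markov's inequality shows that $\psi_\bx(1-\Pi)\Omega$ is negligible.

All kernels below are bounded by powers of $1/\eps$. When estimating polynomials in the fields we may therefore replace $\Omega$ by $\Pi\Omega$, and assume that each cell contains $\prec1$ holes. If $|k(y)|\prec\lambda^2(1+\lambda|y-x|)^{-3}$, we then have the operator bounds
\begin{equation}\label{op}
\varrho(|k|),\quad\|\psi(k)\|^2,\quad\|\psi(k)^\dagger\|^2\ \prec\ 1+\eps\lambda^2 .
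\end{equation}
The second follows from the first by the Schwarz inequality, and the third from Eq.~(\ref{ccr}). A vector-valued function $F$ with frequencies $O(\lambda)$ equals its convolution with such a kernel. Therefore
\begin{equation}\label{bern}
\int|\chi|\,\av{F,\varrho F}\prec(1+\eps\lambda^2)\|F\|_2^2,\qquad \|F\|_2^2\equiv\int\|F(x)\|^2dx ,
\end{equation}
for admissible $\chi$. Let $P_\lambda$, $\lambda=1,2,4,\dots$, be a smooth dyadic partition of unity in frequency.

\begin{lemma}\label{L3}
Let $\chi$ be real and admissible, $\psi_\lambda=P_\lambda(\chi\psi)$ and $\varrho_\lambda=P_\lambda(\chi\varrho)$. For any fixed $m,m'\ge1$ and all $\lambda\le\eps^{-m'}$,
\begin{equation}\label{reg}
\|\psi_\lambda\Omega\|_2\prec\lambda^{-m}+\sqrt\eps/\lambda,\qquad
\|\varrho_\lambda\Omega\|_2\prec\lambda^{-m}+\sqrt\eps\,\lambda .
\end{equation}
\end{lemma}

\begin{pf}
Put $a_\lambda=\|\psi_\lambda\Omega\|_2$. Lemma~\ref{L1} gives $a_\lambda\prec1/\lambda$ for all $\lambda$. Assume inductively the first bound for a given $m$, for all $\chi$ and $m'$. It then also holds for the sum of all pieces above $\lambda$. Let $\chi_1$ be admissible and equal to 1 within unit distance of the support of $\chi$. The labels ``lo'' and ``hi'' refer to frequencies below and above $\lambda/16$.

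We first deduce the second bound. If $\lambda\ge\eps^{-1/2}$, normal ordering gives $\|\varrho_\lambda\Omega\|_2^2\prec1+\eps\lambda^2$, which suffices. Otherwise write $\chi\varrho=(\chi_1\psi)^\dagger(\psi_{\rm hi}+\psi_{\rm lo})$. For any vector $\Xi$,
\[
\Big|\Big\langle\Xi,\int k\,\psi^\dagger F\Big\rangle\Big|^2\le\av{\Xi,\varrho(|k|)\Xi}\int|k|\,\|F\|^2 .
\]
By Eq.~(\ref{op}), the term with $\psi_{\rm hi}$ thus contributes $\prec\|\psi_{\rm hi}\Omega\|_2$. In the other term only frequencies $\asymp\lambda$ of the creation operator matter. Replacing it by its adjoint inside the norm costs $\sqrt\eps\lambda$ by Eq.~(\ref{ccr}). It then commutes with the bounded operator $\psi_{\rm lo}$, and the hypothesis applies.

The same bound holds for $\|\varrho_\lambda\psi_{\rm lo}\Omega\|_2$. For $\lambda\ge\eps^{-1/2}$ use normal ordering again. For smaller $\lambda$ commute the two factors, at a cost $\eps\lambda^2\le\sqrt\eps\lambda$.

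Now take $A=\tilde\psi(\chi e^{-ipx})$, with $N$ large depending on $m'$. Integrate the inequality $-\omega\le\omega_0+\tau e^{-\beta(\omega+\omega_0)}$, where $\omega_0=\ln^2\eps$, against $\sigma_A$. The last term is negligible by Eq.~(\ref{k1}). Apply Lemma~\ref{L2} and integrate over $p$ with the squared symbol of $P_\lambda$. This gives
\begin{equation}\label{test}
{\rm Re}\int\av{P_\lambda\psi_\lambda\Omega,\ \chi(h\psi+g\varrho\;\kappa*\psi)\Omega}\le2\omega_0a_\lambda^2+\eps .
\end{equation}
Commuting $\chi$ through the Laplacian produces first differences of admissible multiples of $\psi$. For $\lambda\ge2$, the term with $h$ is therefore at least $c\lambda^2a_\lambda^2$, up to an error $\prec a_\lambda(\lambda^{1-m}+\sqrt\eps)$.

In the cubic term, decompose $\kappa*(\chi_1\psi)$ in frequency. The low part only sees frequencies $\asymp\lambda$ of $\chi\varrho$, so it contributes $\prec a_\lambda(\lambda^{-m}+\sqrt\eps\lambda)$. Frequencies above $\delta^{-2}$ are negligible. For each of the $O(|\ln\eps|)$ remaining frequencies $\lambda'\ge\lambda/16$, the Schwarz inequality and Eq.~(\ref{bern}) give the bound
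\[
(1+\sqrt\eps\lambda)a_\lambda\,(1+\sqrt\eps\lambda')\|P_{\lambda'}(\chi_1\psi)\Omega\|_2\prec(1+\sqrt\eps\lambda)a_\lambda(\lambda^{-m}+\sqrt\eps).
\]
Equation~(\ref{test}) now reads $\lambda^2a_\lambda^2\prec a_\lambda(\lambda^{1-m}+\sqrt\eps\lambda)+\eps$. This is the first bound with $m+1$ in place of $m$.
\end{pf}

\section{Classical field approximation}\label{sec:cl}

Fix a small $\alpha>0$, and put $K=\eps^{-\alpha}$ and $\Lambda=\ln^2\eps$. We write $O_*(\eps^s)$ for $O(\eps^{s-C\alpha})$ with an absolute constant $C$. Let $\chi_0$ be admissible and equal to 1 for $|x|\le3\Lambda$. Define
\[
\hat u=P_{\le K}(\chi_0\psi),\qquad \psi_>=\chi_0\psi-\hat u ,
\]
where the symbol of $P_{\le K}$ equals 1 for $|p|\le K$ and vanishes for $|p|\ge2K$. The field $\hat u$ extends smoothly to the plane. Its lattice sums and differences equal integrals and derivatives up to negligible errors.

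For a polynomial functional $F$ of a function $u$ and its conjugate, let $\no F$ be the corresponding normal-ordered operator in $\hat u,\hat u^\dagger$. Set
\[
\cE(u)=hu+|u|^2u,\qquad j(u)={\rm Im}\,\bar u\nabla u,\qquad u(f)=\int fu .
\]
We use the norm $\|A\|_1=\Tr|\Omega A\Omega|=\sup_B|\av{\Omega,A\Omega B}|$, where $B$ runs over contractions. It is invariant under adjoints and under real-time evolution. We write $A\simeq A'$ if $\|A-A'\|_1=O_*(\eps)$.

\begin{lemma}\label{L4}
Let $\chi,f'$ be admissible and supported in $|x|\le2\Lambda$. Let $f=\chi e^{ipx}$ with $|p|\le\sqrt K$. Then
\begin{gather}
\varrho(f)\simeq\no{\textstyle\int f|u|^2},\qquad J(f)\simeq\no{\textstyle\int fj(u)},\qquad \cL\tilde\psi(f)\simeq-\no{\textstyle\int f\cE(u)},\label{r1}\\
\tilde\psi(f')^\dagger\,\cL\tilde\psi(f)\simeq-\no{\overline{u(f')}\textstyle\int f\cE(u)}.\label{r2}
\end{gather}
\end{lemma}

\begin{pf}
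Frequencies of $f$ and $f'$ above $2\sqrt K$ are negligible. In $\varrho(f)$ and $J(f)$, a term with one field above $K$ therefore has the other at a comparable frequency. These terms are bounded by $C\sum_{\lambda\ge K/4}\lambda a_\lambda^2\prec\eps$. Here we used Lemma~\ref{L3} with large $m$ for $\lambda\le1/\eps$, and $a_\lambda\prec1/\lambda$ beyond.

For the other two claims, Lemma~\ref{L2} leaves the cubic term of $\cN(f)$ between $\Xi'\in\{\Omega,\psi(f')\Omega\}$ and $\Xi=\Omega B$. Both vectors obey Eq.~(\ref{reg}), because $\psi(f')$ is bounded, commutes with $\psi_\lambda$, and commutes with $\varrho_\lambda$ up to order $\eps$.

A piece of $\kappa*\psi$ at a frequency $\lambda$ between $K$ and $\delta^{-2}$ pairs with a comparable frequency of $\varrho$. Letting $\varrho$ act on $\Xi'$ bounds it by $(\sqrt\eps\lambda)(\sqrt\eps/\lambda)=\eps$. We may thus replace $g\,\kappa*\psi$ by $\hat u$. It remains to estimate
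\[
\int f\,\big(\psi_>^\dagger\psi_>+\psi_>^\dagger\hat u+\hat u^\dagger\psi_>\big)\hat u .
\]
Each term has at least two factors with frequency above $K/8$. In the first two terms, let $\psi_>$ act on $\Xi'$ and a high-frequency annihilator act on $\Xi$. Each gives $O_*(\sqrt\eps)$, and the third factor is bounded by Eq.~(\ref{op}). In the last term let $\psi_>$ act on $\Xi$ and $\hat u^\dagger\hat u$ on $\Xi'$. The latter vector is also $O_*(\sqrt\eps)$, because one of its factors has high frequency and commutators of $\hat u$ with $\hat u^\dagger$ are $O_*(\eps)$.
\end{pf}

We next pass to coherent states, as in Ref.~\cite{LNR}. Embed the hard-core space in the bosonic Fock space; this preserves matrix elements of normal-ordered operators. For a coherent state $|z\rangle$ and an occupation configuration $Y$, define the probability measure
\[
\PP(dz,Y)=|\langle z|\Omega|Y\rangle|^2\prod_x\frac{d^2z_x}\pi .
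\]
Let $u(x)$ be the eigenvalue of $\hat u(x)$ on $|z\rangle$, and $\varrho_Y$ that of $\varrho$ on $|Y\rangle$. The law of $Y$ is the equal-time law of the trajectories.

Each contraction of two fields $\hat u$ is $O(\eps K^2)$. By Lemma~\ref{L1}, all moments of $u(x)$ are therefore $\prec1$, and each derivative costs a factor $K$. In particular $u$ and its first derivatives are $O_*(1)$ on $|x|\le3\Lambda$, outside an event that contributes negligibly to every moment. Reordering also gives, for the polynomials used below,
\begin{gather}
\|\no F\|_1\le\EE|F|+O_*(\eps),\qquad \EE[F\,B(Y)]=\av{\Omega,\no F\Omega B}+O_*(\eps),\label{h1}\\
\EE|F-B(Y)|^2=\|\no F\Omega-\Omega B\|^2+O_*(\eps),\label{h2}
\end{gather}
where $B$ is diagonal and $\EE|B|^2\prec1$.

\begin{lemma}\label{L5}
With suprema over $|x|\le\Lambda$, and for admissible $\phi$ supported there,
\[
\EE\sup|\cE(u)|^2+\EE\sup|j(u)|^2+\EE\Big|\int\phi|u|^2-\varrho_Y(\phi)\Big|^2=O_*(\eps).
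\]
\end{lemma}

\begin{pf}
Let $A$ be $\no{\int f\cE}$, $\no{\int fj}$ or $\no{\int f|u|^2}-\varrho(f)$, with $f$ as in Lemma~\ref{L4}. Then $A\simeq A'$, where $A'$ is $-\cL\tilde\psi(f)$, $J(f)$ or $0$, respectively. In each case $(A',A')_{\rm D}=O_*(\eps)$, by Eqs.~(\ref{k2}), (\ref{dc}) and (\ref{sumrule}).

The operator $A_0=\Pi A\Pi$ is built from the bounded factors $\hat u\Pi$, $\Pi\hat u^\dagger$, their derivatives, and $\varrho(f)\Pi$. The commutator of each with $\Omega$ has norm $O_*(\sqrt\eps)$, by Eqs.~(\ref{k2}), (\ref{sumrule}) and Lemma~\ref{L2}. The same holds for $A_0$ by the Leibniz rule. Put $t^2=\Tr\Omega A_0^\dagger\Omega A_0$. Replacing the last factor by $A'$ gives
\[
t^2\le O_*(\eps)+t\,(A',A')_{\rm D}^{1/2},
\]
so $t^2=O_*(\eps)$. Therefore $\|A_0\Omega\|^2\le2t^2+\|[A_0,\Omega]\|^2=O_*(\eps)$.

By Eq.~(\ref{h2}), this proves the claim on the density. For a cutoff $\chi$, it also bounds the Fourier transforms of $\chi\cE$ and $\chi j$ in mean square by $O_*(\eps)$ when $|p|\le\sqrt K$. For $\sqrt K<|p|\le8K$, each term contains a factor $u$ with frequency above $\sqrt K/8$, whose mean square is $O_*(\eps)$ by Lemma~\ref{L3}. The range $|p|>8K$ is negligible. Fourier inversion completes the proof.
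\end{pf}

\section{The vacuum transition at $\mu=2$}\label{sec:vac}

At this transition the mean number of particles stays bounded, and the argument is elementary.

\begin{proposition}\label{vac}
Let $\mu=2+\zeta/l$ with $\zeta>-\sqrt2$, and $T=\tau/l$ with $\tau>0$. Put $h_0=-\frac12\Delta+|R|^2+\zeta$ and $\gamma=(e^{h_0/\tau}-1)^{-1}$. After smearing as in Theorem~\ref{main},
\[
l\rho(r)\to\gamma(R,R),\qquad l^2G(r,r')\to\gamma(R,R')^2+\gamma(R,R)\,\delta(R-R').
\]
\end{proposition}

\begin{pf}
The $n$-particle contribution to each trace is a sum over permutations of weights of $n$ random-walk bridges, restricted not to collide. Without the restriction it is the contribution of the free lattice gas. This converges to its Brownian counterpart by the invariance principle and the local limit theorem. Independent planar Brownian bridges with distinct starting points and distinct end points almost surely stay a positive distance apart. The restriction therefore does not change the limit.

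The free one-particle heat traces converge, and the lowest level tends to $\zeta+\sqrt2>0$. The free partition functions thus stay bounded for some fugacity larger than 1, and the $n$-particle weights are at most $Ce^{-cn}$. Dominated convergence and Wick's theorem give the result.
\end{pf}

Mehler's formula makes this explicit. With $t_k=\sqrt2\,k/\tau$,
\[
\gamma(R,R')=\sum_{k\ge1}\frac{e^{-k\zeta/\tau}}{\sqrt2\,\pi\sinh t_k}
\exp\Big[-\frac{(|R|^2+|R'|^2)\cosh t_k-2R\cdot R'}{\sqrt2\,\sinh t_k}\Big].
\]

\section{The density at the $n=1$ Mott transition}\label{sec:den}

\subsection{The limiting profile}

\begin{lemma}\label{L6}
Equation~(\ref{GP}) has a unique positive solution. It satisfies $\inf q>0$, and both $q^2-|x|^2$ and $\nabla q/q$ are bounded. If $V$ is replaced by $-1$, the only positive solution is $1$.
\end{lemma}

\begin{pf}
We use the usual comparison arguments for logistic equations~\cite{DuMa}. With $c=1+|\zeta|$, the function $(|x|-c/|x|)_+$ is a subsolution and $(|x|^2+c)^{1/2}$ is a supersolution. A smooth solution $q$ lies between them, and is positive by the strong maximum principle. As $\Delta q/q$ is bounded, Harnack's inequality and interior estimates bound $\nabla q/q$.

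Let $v$ be any positive solution, and suppose $M_-\le-V\le M_+$, with $M_+\ge0$, on the disc of radius $s$ about $x$. Then
\begin{equation}\label{KO}
M_--C/s^2\le v(x)^2\le\big(\sqrt{M_+}+C/s\big)^2 .
\end{equation}
The upper bound follows by comparison with the supersolution $\sqrt{M_+}+Cs/(s^2-|y-x|^2)$. For the lower bound, let $\varphi$ be the first Dirichlet eigenfunction of the disc, with maximum 1. Then $t\varphi$ is a subsolution for $t^2\le M_--C/s^2$, so it cannot touch $v$ from below as $t$ increases in this range.

For $V=-1$, let $s\to\infty$. For the inverted parabola, $s=1$ gives $\sigma\equiv v/q\to1$ at infinity. Any $v>0$ with $-\frac12\Delta v+Vv+v^3=e$ satisfies
\begin{equation}\label{ratio}
-\tfrac12\Delta\sigma-\frac{\nabla q}q\cdot\nabla\sigma+q^2\sigma(\sigma+1)(\sigma-1)=\frac eq .
\end{equation}
Here $e=0$, so the maximum principle gives $\sigma=1$.
\end{pf}

The equation $\cE(u)=0$ has other solutions, which vanish, change sign or carry vortices. For $\zeta=0$, the vortex $u=x_1+ix_2$ even minimizes the GP energy under all compactly supported changes. The next lemma shows that the Gibbs state selects $q$.

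\begin{lemma}\label{L7}
Suppose $\|W\|_\infty\le C\sqrt\eps$. Write $u=e^{i\theta}(q+\eta)$, with $\theta=\arg u(0)$. Then $\EE\|\eta\|^2_{C^1(|x|\le\Lambda/4)}=O_*(\eps)$.
\end{lemma}

\begin{pf}
Call $u$ \emph{regular} if $|\cE(u)|+|j(u)|\le\eps^\alpha$ for $|x|\le\Lambda$. By Lemma~\ref{L5}, this fails with probability $O_*(\eps)$. For regular $u$, Kato's inequality and the upper barrier in Eq.~(\ref{KO}) give $|u|\le C(1+|x|)$ for $|x|\le\Lambda-1$. We first prove
\begin{equation}\label{good}
\PP\Big(\sup_{|x|\le\Lambda/2}\big|\,|u|/q-1\big|>\tfrac12\Big)=O_*(\eps).
\end{equation}

\emph{Step 1: rescaling.} Cover the region by $\prec1$ discs, each with some center $x_0$ and radius $1/M$, where $M=1+|x_0|$. Suppose that, along a sequence of trap sizes, the deviation exceeds $1/2$ on one such disc with probability at least $\eps^{1-C'\alpha}$. Here $C'$ is larger than the constants in the preceding $O_*$ estimates.

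Put $v(y)=u(x_0+y/M)/M$. For a fixed test function $\phi$, put $\phi^M(x)=\phi(M(x-x_0))$, so that $\int\phi^M|u|^2=\int\phi|v|^2$. Along a subsequence, $V(x_0+y/M)/M^2$ converges to a potential $V_\infty$, which is either $-1$ or a rescaled translate of $V$. The rescaled $q$ converges to the unique positive solution $q_\infty$ for $V_\infty$.

\emph{Step 2: the disc is rarely empty.} Choose a real $f\in C_c^\infty$ with $\int(\frac12|\nabla f|^2+V_\infty f^2)=-4c<0$, and let $A=\varrho((f^M)^2)$. Add $s(f^M)^2$ to $W$, where $0\le s\le s_0=c/\int f^4$. Since $\cC\ge0$, Eq.~(\ref{dc}) gives $\av A_s\ge c$ for large $l$. Integrating in $s$ and using Eq.~(\ref{path}),
\[
\EE\,e^{-\beta s_0\overline A/\eps}\le e^{-\beta s_0c/\eps}.
\]
So $\PP(\overline A\le c/2)$ is negligible. By Eqs.~(\ref{k4})--(\ref{sumrule}), $\EE(A-\overline A)^2\prec\eps$. Therefore
\begin{equation}\label{empty}
\PP\big(A(Y)\le c/4\big)\prec\eps .
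\end{equation}

\emph{Step 3: conditioning.} For regular $u$, elliptic estimates bound $v$ in $C^{1,1/2}$ on every fixed disc. The assumed deviation is therefore detected by one of finitely many fixed test functions $\phi_i$. By Lemma~\ref{L5} there is $c'>0$ such that the event
\[
{\cal F}=\Big\{\max_i\Big|\varrho_Y(\phi_i^M)-\int\phi_iq_\infty^2\Big|>c'\Big\}
\]
has probability at least $\frac12\eps^{1-C'\alpha}$. Condition on ${\cal F}$, so that all errors $O_*(\eps)$ become $o(1)$. A subsequence of the laws of $v$ converges in $C^1_{\rm loc}$.

The limit solves the GP equation with potential $V_\infty$, has zero current, and satisfies $|v|\ne q_\infty$. It is real analytic. Its phase is locally constant where $v\neq0$, so by analyticity $v$ is real up to a constant phase. In particular $|v|^2$ determines $\bar v(y)v(y')$.

Let $f,f'\ge0$, and let $B\ge0$ be a bounded continuous function of finitely many smeared densities. The quantity $\av{\psi(f^M)\Omega,\ \psi(f'^M)\Omega\,1_{\cal F}B}$ is nonnegative, because all the matrices have nonnegative entries. By Eq.~(\ref{h1}) and Lemma~\ref{L5}, the limit satisfies
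\[
\EE\big[B(|v|^2)\,\overline{v(f)}\,v(f')\big]\ge0 .
\]
Irregular fields do not affect this limit, since they contribute $O_*(\eps)/\PP({\cal F})$. As $\bar v(y)v(y')$ is a function of $|v|^2$, it is nonnegative almost surely. Thus $|v|$ is a nonnegative solution other than $q_\infty$. By Lemma~\ref{L6} and the strong maximum principle, $v=0$. This contradicts Eq.~(\ref{empty}) and proves Eq.~(\ref{good}).

\emph{Step 4: the rate.} Suppose $u$ is regular and $\sigma=|u|/q$ lies in $[\frac12,\frac32]$. Then $\sigma$ solves Eq.~(\ref{ratio}) with
\[
e=\frac{{\rm Re}\,\bar u\,\cE(u)}{|u|}-\frac{|j|^2}{2|u|^3}-W|u| .
\]
The coefficient $q^2\sigma(\sigma+1)$ is bounded below by a positive constant, and the drift is bounded. For a small $c>0$, the maximum principle gives
\[
|\sigma-1|\le C\sup|e|+e^{c(\sqrt{1+|x|^2}-\Lambda/2)} .
\]
The last term is negligible for $|x|\le\Lambda/3$. Interior estimates bound $\nabla\sigma$, and the phase has gradient $j/|u|^2$. Hence $\|\eta\|_{C^1}\prec\sup|\cE|+\sup|j|+\sqrt\eps$. Now use Lemma~\ref{L5}, and the bound $\|\eta\|_{C^1}=O_*(1)$ on the exceptional event.
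\end{pf}

\subsection{Mean density and linear response}

Let $W=s\phi'$, with $\phi'\in C_c^\infty$ fixed and $|s|\le C\sqrt\eps$. Fix a real $f_0\in C_c^\infty$ with $(f_0,q)=1$. Writing $\eta=\eta_1+i\eta_2$, we have
\begin{equation}\label{lin}
u(f_0)=e^{i\theta}[1+(f_0,\eta)],\qquad
\int f\cE(u)=e^{i\theta}\big[(h_+f,\eta_1)+i(h_-f,\eta_2)+s(f,\phi'q)+\dots\big]
\end{equation}
for real admissible $f$ supported in $|x|\le\Lambda/4$. By Lemma~\ref{L7}, the omitted terms have mean absolute value $O_*(\eps)$.

Equation~(\ref{k3}), Lemma~\ref{L2} and polarization give $\av{\tilde\psi(f_0)^\dagger\cL\tilde\psi(f)}\prec\eps$. The real part of the expectation of Eq.~(\ref{r2}) then yields
\[
\EE(h_+f,\eta_1)+s(f,\phi'q)=O_*(\eps).
\]
Since $h_-q=0$ and $q>0$, we have $h_-\ge0$ and $h_+\ge2q^2\ge c>0$. So $h_+^{-1}(q\phi)$ decays exponentially, together with its derivatives. Take $f$ to be this function, cut off at radius $\Lambda/5$. By Eqs.~(\ref{r1}) and (\ref{h1}), $\av{\varrho(\phi)}=\int\phi q^2+2\EE(q\phi,\eta_1)+O_*(\eps)$. As $\alpha$ is arbitrary,
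\begin{equation}\label{resp}
\av{\varrho(\phi)}_s-\int\phi q^2+s\,(q\phi,q\phi')_+\prec\eps .
\end{equation}
At $s=0$ this is Eq.~(\ref{T1}).

\subsection{Comparison with the local density approximation}

Take $\zeta=0$ and put $F=1-\rho_{\rm LDA}$, a monotone function. Suppose the first relation in Eq.~(\ref{ansatz}) held, even with a remainder $o(l^{-1}\ln l)$. By Eq.~(\ref{T1}) and monotonicity, $\eps l\,F(R/\sqrt l)\to q(R)^2$ for every $R>0$. Replacing $(l,R)$ by $(4l,2R)$ would give $q(2R)^2=4q(R)^2$, which contradicts $q(0)>0$. The LDA therefore cannot absorb the logarithm.

If one inserts the standard dilute equation of state~\cite{Schick}, $F(R/\sqrt l)\approx R^2\ln l/(4\pi l)$, the corrected law reads
\[
\rho(r)-\rho_{\rm LDA}(r/l)\approx-\frac{\ln l}{4\pi l}\,\big[q(R)^2-R^2\big].
\]

\section{The correlator at the $n=1$ Mott transition}\label{sec:cor}

We now take $W=0$. For real $f=q\phi\in C_c^\infty$ define
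\[
X(f)=\eps^{-1/2}\Big[\varrho(\phi)-\int\phi q^2\Big].
\]
By Eq.~(\ref{resp}), $\av{X(f)}\to0$. Equation~(\ref{T2}) is thus equivalent to $\av{X(f)^2}\to\cS_\tau(\phi)$. We prove this by identifying the spectral measure of $X(f)$.

\subsection{The limiting operator}

On $C_c^\infty$ we have $(f,E^2f)_+=2(f,h_-f)=\int q^2|\nabla\phi|^2\ge0$. To prove essential self-adjointness, let $f$ in the completion be orthogonal to $(E^2+1)C_c^\infty$. Then $k=h_+^{-1}f$ satisfies $\nabla k,\ (1+|x|)k\in L^2$ and $h_-f=-k$. Both functions are smooth by elliptic regularity.

The potential in $h_-$ is bounded. Interior estimates therefore bound $f$ in $L^2$ on a unit disc by $\|f\|_{H^{-1}}+\|k\|_{L^2}$ on the doubled disc. Since $f=h_+k$, summing over discs gives $f/(1+|x|)\in L^2$. For a smooth cutoff $\chi_s(x)=\chi(x/s)$,
\[
0\le(\chi_sf,h_-\chi_sf)=-(\chi_s^2k,h_+k)+\tfrac12\|f\nabla\chi_s\|_2^2\ \longrightarrow\ -(k,h_+k)\qquad(s\to\infty).
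\]
Hence $k=0$. It follows that $(E^2+z)C_c^\infty$ is dense for every $z>0$.

\subsection{Static fluctuations}

We obtain fluctuations from the means in perturbed states, as is done for random matrices~\cite{Joh}. Integrate Eq.~(\ref{resp}), with $\phi'=\phi$, from $s=0$ to $s=t\sqrt\eps$. By Eq.~(\ref{path}),
\[
\ln\EE\,e^{-\beta t\overline{X}}\to\tfrac12\beta t^2(f,f)_+\qquad(t\in\mathbb R),
\]
where $X=X(f)$. All moments of $\overline X$ therefore converge. In particular,
\begin{equation}\label{static}
\beta\big(X(f),X(f')\big)_{\rm D}\to(f,f')_+ .
\end{equation}
Equations~(\ref{sumrule}) and (\ref{resp}) also give $\cC(X)\le C$.

We need in addition that $X^2$ is uniformly integrable. On trajectories, $X(0)-\overline X=\int_0^\beta(t/\beta)\,dX(t)$. So $Z\,\EE\,e^{\pm(X(0)-\overline X)}$ is the trace of the time-ordered exponential generated by $e^{\pm tX/\beta}\sH e^{\mp tX/\beta}$. The Hermitian part of this generator has hopping amplitudes multiplied by $1+O(\eps/\xi^2)$ near the support of $\phi$. It is therefore at least $\sH-C\varrho(\chi)$, for a fixed cutoff $\chi$. The Trotter formula and H\"older's inequality for traces give
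\[
\EE\,e^{\pm(X(0)-\overline X)}\le Z^{-1}\Tr e^{-\beta[\sH-C\varrho(\chi)]}\le C',
\]
where the last step uses Eq.~(\ref{resp}) with $s=O(\eps)$. Consequently $\av{e^{|X|/2}}$ is bounded.

\subsection{Equations of motion}

Let $k=h_-f$, so that $(k,q)=0$, and define
\[
\Theta=2\eps^{-1/2}\,{\rm Im}\big[\tilde\psi(f_0)^\dagger\tilde\psi(k)\big].
\]
By Eq.~(\ref{eom}), $i\cL\varrho(\phi)$ is the current smeared with $\nabla\phi$. Lemmas~\ref{L2} and \ref{L4} replace each of the four operators below by a polynomial in $u$, with an error $O_*(\eps)$ in $\|\cdot\|_1$. Using $j=q^2\nabla(\eta_2/q)+\dots$ and Eq.~(\ref{lin}), these polynomials are, to first order in $\eta$,
\begin{align*}
\sqrt\eps\,i\cL X(f)\ \text{ and }\ \sqrt\eps\,\Theta:&\qquad 2(k,\eta_2),\\
-\sqrt\eps\,i\cL\Theta\ \text{ and }\ \sqrt\eps\,X(E^2f):&\qquad 2(h_+k,\eta_1).
\end{align*}
In $\cL\Theta$, the term where $\cL$ acts on $\tilde\psi(f_0)^\dagger$ is of second order, because $(k,q)=0$. Lemma~\ref{L7} and Eq.~(\ref{h1}) control all higher orders. Thus
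\[
i\cL X(f)=\Theta+r_1,\qquad i\cL\Theta=-X(E^2f)+r_2,\qquad \|r_1\|_1+\|r_2\|_1=O_*(\sqrt\eps).
\]
For $z>0$ it follows that
\[
{\cal R}\equiv(\cL^2+z)^{-1}X\big((E^2+z)f\big)-X(f)=(\cL^2+z)^{-1}(r_2+i\cL r_1).
\]
The functions $1/(\omega^2+z)$ and $\omega/(\omega^2+z)$ have integrable Fourier transforms, and time evolution preserves $\|\cdot\|_1$. So $\|{\cal R}\|_1\to0$. By Eq.~(\ref{static}), $({\cal R},{\cal R})_{\rm D}$ stays bounded.

We claim that $(X',{\cal R})_{\rm D}\to0$ for $X'=X(f')$. Let $X_M=X'1_{|X'|\le M}$, and let $\varphi\in C_c^\infty(\mathbb R)$ equal 1 near zero. By uniform integrability, Eq.~(\ref{k4}) and $\cC(X')\le C$, the operator $\varphi(\cL/M)X_M$ approximates $X'$ in the Duhamel norm as $M\to\infty$, uniformly in $l$. For fixed $M$,
\[
\big(\varphi(\cL/M)X_M,{\cal R}\big)_{\rm D}=\Tr\Omega\,[\varphi_1(\cL)X_M]^\dagger\,\Omega\,{\cal R},\qquad
\varphi_1(\omega)=\varphi(\omega/M)\frac{\sinh(\beta\omega/2)}{\beta\omega/2}.
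\]
As $\varphi_1\in C_c^\infty$, the operator norm of $\varphi_1(\cL)X_M$ is bounded uniformly in $l$. The right side is thus $O(\|{\cal R}\|_1)$, which proves the claim.

Together with Eq.~(\ref{static}) and the density of $(E^2+z)C_c^\infty$, this gives
\[
\beta\big(X(f),(\cL^2+z)^{-1}X(f)\big)_{\rm D}\to\big(f,(E^2+z)^{-1}f\big)_+\qquad(z>0).
\]
The spectral measures of $\cL^2$ therefore converge weakly to that of $E^2$. Their first moments equal $\cC(X)$, which is bounded. Finally, for Hermitian $X$,
\[
\av{X^2}=\beta\Big(X,\ \frac\cL2\coth\frac{\beta\cL}2\,X\Big)_{\rm D}.
\]
This function of $\cL^2$ is continuous and grows like a square root, so we may pass to the limit. Equation~(\ref{T2}) follows.

\subsection{Correlations at distinct points}

It remains to show that $\cS_\tau$ is not a contact term. Extend it to complex $\phi$ as a Hermitian form, and put $m_k=(f,E^kf)_+$. Then
\[
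m_0\le\int|\phi|^2,\qquad m_2=\int q^2|\nabla\phi|^2,\qquad m_4=2(h_-f,h_+h_-f),
\]
where the first bound uses $h_+\ge2q^2$. From $E/2\le(E/2)\coth(E/2\tau)\le\tau+E/2$ and H\"older's inequality,
\begin{equation}\label{mom}
\tfrac12m_2^{3/2}m_4^{-1/2}\le\cS_\tau(\phi)\le\tau m_0+\tfrac12\sqrt{m_0m_2}.
\end{equation}
If the kernel were supported on the diagonal, $\cS_\tau(\chi e^{ipx})$ would be a polynomial in $p$ for each real $\chi\in C_c^\infty$. It is nonnegative and $O(1+|p|)$, so it would be constant. Letting $p\to\infty$ in the lower bound would give $\cS_\tau(\chi)\ge\int q^2\chi^2$. Now translate $\chi$ to a large distance $R_0$. The right side grows like $R_0^2$, while the upper bound in Eq.~(\ref{mom}) is $O(R_0)$. This contradiction completes the proof of Theorem~\ref{main}.

\section{Conclusions}\label{sec:con}

We have obtained the TSS functions of the density and of its correlator at both Mott transitions of the two-dimensional hard-core BH model, for every $\tau>0$. At $\mu=2$ the trap confines a bounded number of particles. Their effective coupling $4\pi/\ln l$ vanishes, and the power laws of Ref.~\cite{CT} hold with ideal-gas scaling functions.

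At $\mu=-2$ the holes sit on a potential hill, and only the interaction limits their density. Their number in the scaling region grows as the inverse coupling. Both observables then acquire a factor $\ln l$, so the common correlator found at the two transitions in one dimension~\cite{CTV} has no two-dimensional counterpart.

These asymptotic results are compatible with an approximate data collapse at moderate sizes, since $\ln l/4\pi$ reaches 1 only at $l\approx3\times10^5$. They concern observables smeared on the scale $\sqrt l$. We have not treated $T=0$, finite on-site repulsion, or the outer edge of the cloud.

\end{document}
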